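\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bg}{\mathbf{g}}

\title{The Complexity of Loss Surfaces with General Activation Functions:\\ a Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
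Spin glass models of deep networks predict how many critical points the training loss has below a given level. For general activation functions, Baskerville, Keating, Mezzadri and Najnudel arrived at a spherical spin glass with an added deterministic polynomial. Using supersymmetric integrals, they concluded that the polynomial does not alter the exponential growth rate of the mean number of critical points. We compute this rate from the Kac--Rice formula using only Wigner's semicircle law, Gaussian concentration and Jensen's inequality. The published statement turns out to be false for some values of the parameters. We prove it wherever it is true, and obtain the correct rate in every remaining case.
\end{abstract}

\tableofcontents

\section{Introduction}

Gradient methods train neural networks well even though the loss is far from convex. One way to investigate this is to replace the loss by a random function whose critical points can be counted. Choromanska et al.\ \cite{CHM} argued that, under strong assumptions, a \texttt{ReLU} network of depth $H$ leads to the spherical $H$-spin glass. The complexity of that model, meaning the exponential growth rate $\Theta_H(u)$ of its mean number of critical points below level $u$, was computed by Auffinger, Ben Arous and \v{C}ern\'y \cite{ABC}, following Fyodorov \cite{Fyo}. Baskerville, Keating, Mezzadri and Najnudel \cite{BKMN} allowed a general activation function, which adds a deterministic polynomial to the spin glass. Their main theorem, Theorem 3.3 in the arXiv numbering used throughout, asserts that the complexity is still $\Theta_H(u)$. Its proof evaluates the mean absolute determinant of a deformed Gaussian Orthogonal Ensemble (GOE) matrix by Berezin integration and a saddle point analysis in several variables.

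A second line of work treats spin glasses with a spike \cite{BMMN,RBBC,ABL,Pic}. There the determinant was first handled through large deviations of the spectrum \cite{BMMN}. The shortest route we know is the one taken by Piccolo \cite{Pic}, which applies a general theorem of Ben Arous, Bourgade and McKenna \cite[Theorem 1.2]{BBM}. It is pointed out in \cite{BBM} that the determinant asymptotics of \cite{BKMN} can also be recovered from their results. To control the singularity of the logarithm, that approach requires a Wegner-type estimate on small eigenvalues and a polynomial rate in the semicircle law. Wegner estimates remain central in recent work such as \cite{CLS}.

Here neither is needed. The Kac--Rice formula already integrates over the scalar by which the GOE matrix is shifted. Applying Jensen's inequality to this integral and the expectation together replaces the logarithm by a local average of itself. The average is continuous, so the qualitative semicircle law gives the lower bound at once. The upper bound follows by moving the shift off the real axis. The resulting proof of the main theorem uses no supersymmetry, joint eigenvalue density or large deviation principle. It does not assume the result of \cite{ABC}, which it recovers as a special case.

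The calculation also exposes an error. The deterministic term is not rotation invariant, and on parts of the sphere it can dominate the spin glass. As a result, \cite[Theorem 3.3]{BKMN} is false as stated (Example \ref{ex:counter}). We therefore determine the complexity for all values of the parameters.

Several ingredients are borrowed. The Kac--Rice calculation with a spike and the function $\Sigma$ below come from \cite{BMMN,ABL,Pic}, and case (c) of Theorem \ref{thm:main} is essentially the formula found there. Bounding a determinant from above by regularisation and concentration is standard \cite{GZ,BBM}. Jensen's inequality and averaging over the spectral parameter are also familiar devices, and we claim no priority for either; for recent complexity lower bounds in a non-Gaussian setting, see \cite{KM}. What we contribute is the short argument they give when combined, the treatment of a spike whose strength diverges with the dimension, and the corrected theorem.

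\subsection{Multi-layer perceptrons}

The networks in question compose $H$ linear maps, each followed by an activation function. In \cite[Section 2]{BKMN} the activation is approximated by a piecewise linear function, and the active piece at each neuron is modelled as random. The loss becomes a Gaussian function of $N$ weights on a sphere, and the activation enters through real constants $\rho_1,\dots,\rho_H$. We take this model as given.

\subsection{Outline of results and methods}

Section \ref{sec:model} rewrites the model as a spiked spin glass and gives the counterexample. Section \ref{sec:results} states the results, and Section \ref{sec:kr} reduces the count to a double integral. Section \ref{sec:total} proves the determinant estimate and the main theorem. Section \ref{sec:index}, on which the main theorem does not depend, treats critical points of a given index.

\section{The loss as a random function}\label{sec:model}

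Fix $H\ge2$ and $\rho_1,\dots,\rho_H\in\R$. The function studied in \cite[(3.3)--(3.4)]{BKMN} is defined for $\bw\in S^{N-1}$ by
\begin{equation}
h(\bw)=X(\bw)+\sum_{\ell=1}^H\rho_\ell N^{-\ell/2}\sum_{i_{\ell+1},\dots,i_H=1}^N w_{i_{\ell+1}}\cdots w_{i_H},
\qquad
X(\bw)=\sum_{i_1,\dots,i_H=1}^N X_{i_1,\dots,i_H}w_{i_1}\cdots w_{i_H},
\end{equation}
where the $X_{i_1,\dots,i_H}$ are independent standard Gaussians. The inner sum in $h$ equals $(w_1+\dots+w_N)^{H-\ell}$. So, with $\be=N^{-1/2}(1,\dots,1)$,
\begin{equation}\label{eq:spike}
h(\bw)=X(\bw)+\sqrt N\,\phi_N(\be\cdot\bw),\qquad
\phi_N(t)=N^{-(H+1)/2}P(Nt),\qquad
P(z)=\sum_{\ell=1}^H\rho_\ell z^{H-\ell}.
\end{equation}
Let $d\le H-1$ be the degree of $P$ and $a$ its leading coefficient, with $d=a=0$ if $P=0$. Put $\gamma=d-(H+1)/2$. Then
\begin{equation}\label{eq:scale}
N^{-\gamma}\phi_N(t)\longrightarrow at^d\qquad\text{in }C^2[-1,1].
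\end{equation}

\begin{example}\label{ex:counter}
Take $H=4$, $\rho_1=1$ and $\rho_2=\rho_3=\rho_4=0$. Then $h(-\be)=X(-\be)-N$, and $X(-\be)$ is a standard Gaussian. For any fixed $u$, the global minimum of $h$ is therefore below $\sqrt Nu$ with probability tending to one. It is a critical point, so the mean number of critical points below $\sqrt Nu$ is at least $1-o(1)$. But $\Theta_4(u)<0$ for all sufficiently negative $u$, so the complexity is not $\Theta_4(u)$.
\end{example}

The discrepancy arises at the start of the proof of \cite[Theorem 3.3]{BKMN}. There the Kac--Rice integrand is treated as constant on the sphere and replaced by its value at $(1,0,\dots,0)$, whereas it depends on $\be\cdot\bw$. Since the global minimum has index zero, the example also contradicts Theorems 3.4 and 3.6 of that paper.

\section{Statement of results}\label{sec:results}

\begin{defn}
Let $C_N^h(\sqrt Nu)$ be the number of critical points of $h$ on $S^{N-1}$ at which $h<\sqrt Nu$. Let $C_{N,k}^h(\sqrt Nu)$ count those among them whose Hessian has exactly $k$ negative eigenvalues.
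\end{defn}

Set $E_\infty=2\sqrt{(H-1)/H}$. Let $I(y)=0$ for $|y|\le E_\infty$, and $I(y)=2E_\infty^{-2}\int_{E_\infty}^{|y|}\sqrt{z^2-E_\infty^2}\,dz$ otherwise. The complexity functions of \cite{ABC,BKMN} can be written in terms of
\[
\sigma(y)=\frac12\log(H-1)-\frac{H-2}{4(H-1)}y^2-I(y)
\]
as
\[
\Theta_H(u)=\sigma(\min\{u,0\})=\max_{y\le u}\sigma(y),\qquad
\Theta_{H,k}(u)=(\sigma-kI)(\min\{u,-E_\infty\}).
\]
Let $\mu$ be the semicircle law on $[-E_\infty,E_\infty]$. Its logarithmic potential is classical (rescale \cite[(2.4)]{Sub}):
\[
\Omega(y):=\int\log|y-\lambda|\,d\mu(\lambda)=\log\frac{E_\infty}2-\frac12+\frac{y^2}{E_\infty^2}-I(y).
\]
For $\psi\in C^1[-1,1]$, $|t|<1$ and $x\in\R$, define
\begin{equation}
\Sigma_\psi(t,x)=\frac12\log\big(eH(1-t^2)\big)-\frac{(1-t^2)\psi'(t)^2}{2H}-\frac{x^2}2+\Omega\Big(x+\frac{t\psi'(t)}H\Big).
\end{equation}
Substituting the formula for $\Omega$ gives
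\begin{equation}\label{eq:sigma0}
\Sigma_0(t,x)=\sigma(x)+\tfrac12\log(1-t^2).
\end{equation}

\begin{theorem}\label{thm:main}
For all $H\ge2$, $\rho_1,\dots,\rho_H\in\R$ and $u\in\R$, the limit $\lim_{N\to\infty}N^{-1}\log\E\,C_N^h(\sqrt Nu)$ exists. It equals
\begin{enumerate}
\item[(a)] $\Theta_H(u)$, if $\gamma<0$, or if $\gamma>0$ with $d$ even and $a>0$;
\item[(b)] $\max\{\Theta_H(u),0\}$, if $\gamma>0$ with $d$ odd or $a<0$;
\item[(c)] $\sup\{\Sigma_\phi(t,x):|t|<1,\ x+\phi(t)\le u\}$, where $\phi(t)=at^d$, if $\gamma=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Thus the formula of \cite[Theorem 3.3]{BKMN} always holds in case (a). In case (b) it holds exactly when $\Theta_H(u)\ge0$. In case (c), which requires $H$ to be odd, it holds exactly when the supremum is attained at $t=0$. This can fail too: the argument of Example \ref{ex:counter} applies when $H=3$, $\rho_1<u$ and $\Theta_3(u)<0$. The GOE integral that \cite{BKMN} evaluates in place of $\E\,C_N^h$ does have rate $\Theta_H(u)$ for all parameters, as Corollary \ref{cor:frozen} shows.
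\end{remark}

\begin{theorem}\label{thm:index}
In case (a), for every fixed $k\ge0$ and $u\in\R$,
\[
\lim_{N\to\infty}N^{-1}\log\E\,C_{N,k}^h(\sqrt Nu)=\Theta_{H,k}(u).
\]
\end{theorem}

In case (a) this implies and sharpens \cite[Theorem 3.4]{BKMN}, which bounds the combined count over neighbouring indices.

\section{A GOE expression from the Kac--Rice formula}\label{sec:kr}

We use the Kac--Rice formula in the following form \cite[Theorems 6.2 and 6.4, Proposition 6.5]{AW}. Let $F$ be a Gaussian field on $S^{N-1}$, not necessarily centred, with smooth sample paths. Suppose that $\nabla F(\bw)$ is non-degenerate for each $\bw$, with density $p_{\bw}$. Then the mean number of critical points with $F<c$ is
\begin{equation}\label{eq:KR}
\int_{S^{N-1}}\E\big[\,|\det\nabla^2F(\bw)|\,\mathbf 1\{F(\bw)<c\}\ \big|\ \nabla F(\bw)=0\big]\,p_{\bw}(0)\,d\bw .
\end{equation}
Those of index $k$ are counted by inserting the indicator that $\nabla^2F(\bw)$ has index $k$.

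Write $n=N-1$. Let $W$ be an $n\times n$ symmetric matrix whose entries $W_{ij}$, $i\le j$, are independent centred Gaussians of variance $1+\delta_{ij}$. Put $M=\sqrt{(H-1)/(HN)}\,W$, and fix a unit vector $\bv\in\R^n$.

\begin{lemma}\label{lem:kr}
Let $D_N=\{(t,x):|t|<1,\ x+\phi_N(t)<u\}$, and write
\[
y=x+\frac{t\phi_N'(t)}H,\qquad \theta=\frac{(1-t^2)\phi_N''(t)}H .
\]
There is a constant $c_N=(eH)^{N/2}e^{o(N)}$ such that
\begin{equation}\label{eq:int}
\E\,C_N^h(\sqrt Nu)=c_N\iint_{D_N}(1-t^2)^{\frac{N-3}2}
\exp\Big(-\frac{N(1-t^2)\phi_N'(t)^2}{2H}-\frac{Nx^2}2\Big)\,
\E\big|\det(M+\theta\bv\bv^T-y)\big|\,dx\,dt .
\end{equation}
The same holds for $C_{N,k}^h$ if the expectation is restricted to the event that $M+\theta\bv\bv^T-y$ has index $k$.
\end{lemma}

\begin{proof}
Fix $\bw$, put $t=\be\cdot\bw$, and use the chart $\bz\mapsto\sqrt{1-|\bz|^2}\,\bw+\bz$ for $\bz\perp\bw$. The law of $X$ is rotation invariant, so its expansion may be read off at a coordinate vector by collecting monomials:
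\[
X=\xi\Big(1-\frac H2|\bz|^2\Big)+\sqrt H\,\bg\cdot\bz+\frac12\sqrt{H(H-1)}\,\bz^TW\bz+O(|\bz|^3).
\]
Here $\xi\in\R$ and $\bg\in\R^n$ are standard Gaussian, and $\xi,\bg,W$ are independent. The overlap with $\be$ is $t+\bb\cdot\bz-t|\bz|^2/2+O(|\bz|^4)$, where $\bb=\be-t\bw$ and $|\bb|^2=1-t^2$. Setting $x=\xi/\sqrt N$, we obtain at $\bw$
\[
h=\sqrt N\,(x+\phi_N(t)),\qquad
\nabla h=\sqrt H\,\bg+\sqrt N\,\phi_N'(t)\,\bb,\qquad
\nabla^2h=H\sqrt N\,\Big(M+\frac{\phi_N''(t)}H\,\bb\bb^T-y\Big).
\]
The gradient is independent of $(h,\nabla^2h)$, and its density at zero is $(2\pi H)^{-n/2}e^{-N(1-t^2)\phi_N'(t)^2/(2H)}$. By the orthogonal invariance of $M$ we may take $\bb$ parallel to $\bv$. Surface measure projects to $|S^{N-2}|(1-t^2)^{(N-3)/2}\,dt$, and $x\sim\mathcal N(0,1/N)$. So \eqref{eq:KR} becomes \eqref{eq:int}, with
\[
c_N=\frac{2\pi^{n/2}}{\Gamma(n/2)}\Big(\frac{HN}{2\pi}\Big)^{n/2}\Big(\frac N{2\pi}\Big)^{1/2}.
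\]
Stirling's formula gives $c_N=(eH)^{N/2}e^{o(N)}$.
\end{proof}

\section{Asymptotics of the complexity}

We need two textbook facts.
\begin{itemize}
\item \emph{Wigner's law} \cite[Section 2.1]{AGZ}. The mean spectral distribution $\mu_N$ of $M$ converges weakly to $\mu$. Its second moments are bounded, so $\varepsilon_N:=\sup_f|\int f\,d\mu_N-\int f\,d\mu|\to0$, the supremum being over $1$-Lipschitz $f$.
\item \emph{Gaussian concentration} \cite[Theorem 5.5]{BLM}. If $F$ is a $\kappa$-Lipschitz function of a standard Gaussian vector, then $\E e^{p(F-\E F)}\le e^{p^2\kappa^2/2}$ for all real $p$.
\end{itemize}
In the Hilbert--Schmidt norm, $M$ is a $\sqrt{2/N}$-Lipschitz function of a standard Gaussian vector.

\subsection{Critical points of any index}\label{sec:total}

The next lemma is all the random matrix theory that Theorem \ref{thm:main} requires, and only $p=1$ is used for that theorem.

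\begin{lemma}\label{lem:det}
Fix $r,K,p\ge1$ and a compact interval $J$ of positive length. Uniformly over deterministic real symmetric matrices $S$ with rank at most $r$ and norm at most $N^K$,
\begin{align}
\big(\E|\det(M+S-y)|^p\big)^{1/p}&\le\exp\big(n\,\Omega(y)+o(N)\big)\qquad\text{uniformly in }y\in\R,\label{eq:up}\\
\int_J\E|\det(M+S-y)|\,dy&\ge\exp\big(n\min_J\Omega-o(N)\big).\label{eq:low}
\end{align}
\end{lemma}

\begin{proof}
\emph{Lower bound.} The function $f(\lambda)=|J|^{-1}\int_J\log|\lambda-y|\,dy$ is continuous and bounded below. If $\nu_N$ is the mean spectral distribution of $M+S$, then Jensen's inequality gives
\[
\frac1{|J|}\int_J\E|\det(M+S-y)|\,dy\ \ge\ \exp\Big(\frac1{|J|}\int_J\E\log|\det(M+S-y)|\,dy\Big)=\exp\Big(n\int f\,d\nu_N\Big).
\]
By interlacing, the distribution functions of $\nu_N$ and $\mu_N$ differ by at most $r/n$. Hence $\nu_N\to\mu$ weakly along any sequence of matrices $S$, and
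\[
\liminf_{N\to\infty}\int f\,d\nu_N\ge\int f\,d\mu=\frac1{|J|}\int_J\Omega(y)\,dy\ge\min_J\Omega .
\]

\emph{Upper bound.} Fix $\eta>0$, and put $\zeta=y+i\eta$ and $F=\log|\det(M-\zeta)|$. For real symmetric $A$ we have $\|(A-\zeta)^{-1}\|\le1/\eta$ and
\[
\det(A+s\bv\bv^T-\zeta)=\det(A-\zeta)\big(1+s\,\bv^T(A-\zeta)^{-1}\bv\big).
\]
Removing the rank-one components of $S$ one at a time therefore gives
\[
|\det(M+S-y)|\le|\det(M+S-\zeta)|\le(1+N^K/\eta)^r\,e^F .
\]
The gradient of $F$ in $M$ is $\operatorname{Re}(M-\zeta)^{-1}$, of Hilbert--Schmidt norm at most $\sqrt n/\eta$. So $F$ is $(\sqrt2/\eta)$-Lipschitz in the underlying Gaussian vector, and $p^{-1}\log\E e^{pF}\le\E F+p/\eta^2$. Finally, $\lambda\mapsto\log|\lambda-\zeta|$ is $(1/\eta)$-Lipschitz and the density of $\mu$ is at most $2/\pi$, so
\[
\frac{\E F}n\le\int\log|\lambda-\zeta|\,d\mu(\lambda)+\frac{\varepsilon_N}\eta
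\le\Omega(y)+\frac1\pi\int_\R\log\Big(1+\frac{\eta^2}{s^2}\Big)ds+\frac{\varepsilon_N}\eta
=\Omega(y)+2\eta+\frac{\varepsilon_N}\eta .
\]
None of the error terms depends on $y$ or $S$. Let $N\to\infty$ and then $\eta\to0$.
\end{proof}

Up to a change of variable and a factor $e^{o(N)}$, the following integral is the one evaluated by supersymmetry in \cite[Section 5.1]{BKMN}.

\begin{corollary}\label{cor:frozen}
For any sequence of matrices $S$ as in Lemma \ref{lem:det},
\[
\lim_{N\to\infty}\frac1N\log\Big(c_N\int_{-\infty}^ue^{-Nx^2/2}\,\E|\det(M+S-x)|\,dx\Big)=\Theta_H(u).
\]
\end{corollary}

\begin{proof}
By \eqref{eq:up}, \eqref{eq:sigma0} and $e^{\Omega(x)}\le E_\infty+|x|$, the integrand times $c_N$ is at most $e^{(N-3)\Theta_H(u)+o(N)}e^{-3x^2/2}(E_\infty+|x|)^2$. For the lower bound, apply \eqref{eq:low} to short intervals $J\subset(-\infty,u)$.
\end{proof}

For the function $h$ itself we must also account for the integral over $t$.

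\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\phi(t)=at^d$ if $\gamma=0$, and $\phi=0$ otherwise. Put
\[
L=\sup\{\Sigma_\phi(t,x):|t|<1,\ x+\phi(t)\le u\}.
\]
If $\gamma\ne0$, then \eqref{eq:sigma0} shows that $L=\Theta_H(u)$, attained at $t=0$. We must show that the limit is $\max\{L,0\}$ in case (b), and $L$ otherwise. The matrix $S=\theta\bv\bv^T$ has norm $O(N^H)$ and does not depend on $x$, so Lemma \ref{lem:det} applies to \eqref{eq:int} uniformly in $t$.

\emph{Step 1: lower bound.} Fix $t_0\in(-1,1)$, taking $t_0=0$ if $\gamma>0$, and fix $x_0<u-\phi(t_0)$. Uniformly on $|t-t_0|\le1/N$, we have $\phi_N(t)\to\phi(t_0)$ and $\phi_N'(t)\to\phi'(t_0)$. This follows from \eqref{eq:scale} if $\gamma\le0$. If $\gamma>0$ it follows from \eqref{eq:spike}, because $|Nt|\le1$.

Let $J$ be the interval of radius $\delta$ about $x_0+t_0\phi'(t_0)/H$. For small $\delta$ and large $N$, the region $\{|t-t_0|\le1/N,\ y\in J\}$ lies in $D_N$, and $|x-x_0|\le2\delta$ on it. Restrict \eqref{eq:int} to this region, apply \eqref{eq:low} for each $t$, and let $N\to\infty$ and then $\delta\to0$. Since $\Omega$ is continuous, this gives
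\[
\liminf_{N\to\infty}N^{-1}\log\E\,C_N^h(\sqrt Nu)\ge\Sigma_\phi(t_0,x_0).
\]
Optimising over $t_0$ and $x_0$ gives the lower bound $L$.

In case (b), one of $\phi_N(\pm1)$ tends to $-\infty$. As in Example \ref{ex:counter}, the global minimum of $h$ then lies below $\sqrt Nu$ with probability tending to one. So the lower limit is also at least $0$.

\emph{Step 2: upper bound.} By \eqref{eq:up} and $e^{\Omega(y)}\le E_\infty+|y|$, the integrand of \eqref{eq:int} times $c_N$ is at most
\[
\exp\big((N-3)\Sigma_{\phi_N}(t,x)+o(N)\big)\cdot e^{-3x^2/2}(E_\infty+|y|)^2 .
\]
The integral of the second factor over $D_N$ grows at most polynomially in $N$. It therefore suffices to bound $\limsup\Sigma_{\phi_N}(t_N,x_N)$ for arbitrary points $(t_N,x_N)\in D_N$. Write $q_N=\phi_N'(t_N)$. Passing to a subsequence, we may assume that $\Sigma_{\phi_N}(t_N,x_N)$ is bounded below, that $t_N\to t_*\in[-1,1]$, and that either $q_N$ is bounded or $|q_N|\to\infty$. In both cases we use
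\begin{equation}\label{eq:crude}
\Sigma_{\phi_N}(t_N,x_N)\le\frac12\log\big(eH(1-t_N^2)\big)-\frac{(1-t_N^2)q_N^2}{2H}-\frac{x_N^2}2+\log\Big(E_\infty+|x_N|+\frac{|q_N|}H\Big).
\end{equation}

Suppose that $q_N$ is bounded. Then \eqref{eq:crude} forces $|t_*|<1$ and $x_N$ to be bounded, so we may assume $x_N\to x_*$.
\begin{itemize}
\item If $\gamma\le0$, then $\phi_N\to\phi$ in $C^1$. Hence $x_*+\phi(t_*)\le u$, and the limit is $\Sigma_\phi(t_*,x_*)\le L$.
\item If $\gamma>0$, then $adt_*^{d-1}=\lim N^{-\gamma}q_N=0$, so $t_*=0$ and $t_Nq_N\to0$. The polynomials $P(z)$ and $zP'(z)$ have the same degree, so $|P(z)|\le C(1+|zP'(z)|)$ on $\R$ for some $C$. Thus $|\phi_N(t_N)|\le C(N^{-(H+1)/2}+|t_Nq_N|)\to0$. Hence $x_*\le u$, and the upper limit is at most $\sigma(x_*)\le L$.
\end{itemize}

Suppose instead that $|q_N|\to\infty$, which requires $\gamma>0$. With $s_N=(1-t_N^2)q_N^2/H$, the right side of \eqref{eq:crude} equals
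\[
\frac12(1+\log s_N-s_N)-\frac{x_N^2}2+\log\Big(1+\frac{H(E_\infty+|x_N|)}{|q_N|}\Big).
\]
The first term is at most $0$, and the other two sum to at most $HE_\infty/|q_N|+H^2/(2q_N^2)$. So the upper limit is at most $0$. Moreover, since the expression is bounded below, $x_N$ and $s_N$ are bounded, and therefore $t_*=\pm1$. Now $N^{-\gamma}\phi_N(t_N)\to at_*^d\neq0$, while $\phi_N(t_N)<u-x_N$ is bounded above. Hence $at_*^d<0$, so this alternative occurs only in case (b).
\end{proof}

\subsection{Critical points of prescribed index}\label{sec:index}

Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $M$, and put $\lambda_0=-\infty$. This subsection needs one further result \cite[Appendix A]{ABC}. For fixed $j\ge1$, the eigenvalue $\lambda_j$ satisfies a large deviation principle with speed $N$, whose good rate function is $jI$ on $(-\infty,-E_\infty]$ and $+\infty$ elsewhere.

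\begin{proof}[Proof of Theorem \ref{thm:index}]
In case (a) there is a sequence $\delta_N\to0$ such that $\theta\ge-\delta_N$ for all $t$, and $|\theta|\le\delta_N$ for $|t|\le1/N$. For $\gamma<0$ this follows from \eqref{eq:scale}. For $\gamma>0$ we have $H\ge4$, the polynomial $P''$ is bounded below, and $\phi_N''(t)=N^{(3-H)/2}P''(Nt)$. Write $u_*=\min\{u,-E_\infty\}$.

\emph{Upper bound.} If $M+\theta\bv\bv^T-y$ has index $k$, then monotonicity and interlacing give $\lambda_k\le y+\delta_N$ and $\lambda_{k+2}\ge y$. Let $\pi_N(y)$ be the probability that both inequalities hold. By H\"older's inequality and \eqref{eq:up}, the bound on the integrand in Step 2 gains the factor $\pi_N(y)^{1-1/p}\le1$, for any fixed $p>1$.

Step 2 shows that in case (a) we need only consider sequences along which $x_N$ and $y_N=x_N+t_Nq_N/H$ tend to some $x_*\le u$, with $\limsup\Sigma_{\phi_N}(t_N,x_N)\le\sigma(x_*)$. By the large deviation principle, $\limsup N^{-1}\log\pi_N(y_N)$ is $-\infty$ if $x_*>-E_\infty$, and at most $-kI(x_*)$ otherwise. Both $\sigma$ and $-I$ increase on $(-\infty,-E_\infty]$, so the rate is at most $\sigma(u_*)-(1-1/p)kI(u_*)$. Let $p\to\infty$.

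\emph{Lower bound.} Fix $x_0<u_*$, and take $\delta>0$ so small that $x_0+2\delta<u_*$ and $(k+1)I(x_0+2\delta)>kI(x_0-2\delta)$. The event $B=\{\lambda_k<x_0-2\delta,\ \lambda_{k+1}>x_0+2\delta\}$ satisfies
\[
\Prob(B)\ge\Prob(\lambda_k<x_0-2\delta)-\Prob(\lambda_{k+1}\le x_0+2\delta)=e^{-NkI(x_0-2\delta)+o(N)}.
\]
For large $N$, on $B$ the matrix $M+\theta\bv\bv^T-y$ has index $k$ whenever $|t|\le1/N$ and $|y-x_0|\le\delta$.

For smooth compactly supported $f$, the statistic $n^{-1}\operatorname{Tr}f(M)$ is $O(1/N)$-Lipschitz in the underlying Gaussian vector. It therefore deviates from its mean by any fixed amount with probability at most $2e^{-cN^2}=o(\Prob(B))$, for some $c>0$. So the mean spectral distribution of $M$ conditioned on $B$ also tends weakly to $\mu$. The proof of \eqref{eq:low} used no other property of $M$, so \eqref{eq:low} holds for $\E[\,\cdot\mid B]$. Step 1 with $t_0=0$, restricted to $B$, now gives the lower bound $\sigma(x_0)-kI(x_0)$ as $\delta\to0$. Let $x_0\uparrow u_*$.
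\end{proof}

\section{Conclusions and future work}

Theorem \ref{thm:main} determines the total complexity of the model of \cite{BKMN} for every choice of its parameters. When $\gamma\neq0$, the conclusion drawn there survives wherever the pure spin glass has exponentially many critical points: the activation function does not change their growth rate. At lower levels it can matter, because the deterministic term may create a very deep minimum near $\be$ or $-\be$. When $\gamma=0$, the model behaves as a spiked spin glass with a spike of finite strength.

Two finer questions are not settled here.
\begin{enumerate}
\item We have not computed the complexity at fixed index in cases (b) and (c). There $\theta$ can be negative and of order one or larger, so the spike can add a negative eigenvalue to the Hessian.
\item We have not computed the subexponential prefactor of $\E\,C_N^h$, which is the subject of \cite[Theorem 3.6]{BKMN}. A corrected version would have to retain the integral over $t$ in \eqref{eq:int}.
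\end{enumerate}

\end{document}
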